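# Global decay of perturbations of equilibrium states for entropy dissipative systems of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the nonlinear stability theory of Kawashima and Shizuta to quasilinear balance laws of arbitrary differential order, in every space dimension. The systems have a coercive entropy that may depend on derivatives of any order, a Hamiltonian dispersive part, and dissipation of Onsager type. The main result is a nonlinear version of Humpherys' equivalence theorem. Small localized perturbations of an equilibrium exist globally and decay, together with their derivatives, at the rates of the heat kernel if and only if the linearization is genuinely coupled and diffusive at low frequencies. The dissipation may lose any number of derivatives at high frequencies, and no ellipticity or constant multiplicity is assumed. As an application, we prove optimal decay for heat conducting Korteweg fluids of every grade in every dimension, and show that in one dimension viscosity is not needed.

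## 1. Introduction

This paper concerns the stability of the equilibrium $U=0$ for quasilinear systems of the form

$$
\begin{gathered}
U_t+\sum_{j=1}^d\partial_jF_j[U]=\mathcal JW-\mathcal D^*G(p,Y)+g(p,Y),\\
p=\mathcal PU,\qquad W=\mathcal P^*h'(p),\qquad Y=\mathcal DW,
\end{gathered}
\tag{1.1}
$$

where $U(x,t)\in\mathbb R^n$, $x\in\mathbb R^d$ and $t>0$. The vector $p$ lists $U$ and those of its derivatives on which the mathematical entropy $\int h(p)\,dx$ depends, so that $W$ is the variational derivative of the entropy. The fluxes $F_j$ and the skew-adjoint operator $\mathcal J$ describe transport and dispersion. The components of $Y$ are the thermodynamic forces, those of $G$ are the dissipative fluxes, and $g$ collects terms such as entropy production. The operators $\mathcal P,\mathcal J,\mathcal D$ have constant coefficients and arbitrary order. Since $h$ need not be quadratic, the highest order terms are in general nonlinear.

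For systems of order at most two there is a general answer to the stability question. A convex entropy and the genuine coupling condition imply global existence and decay, by the work of Kawashima [20] and Shizuta and Kawashima [26]. See [30, 6] for relaxation systems and [1, 2, 27] for recent refinements.

For higher order systems, the general theory is linear. Humpherys [18] proved that genuine coupling, strict dissipativity and the existence of a compensating symbol are equivalent for one-dimensional symbol symmetrizable systems of constant multiplicity. Angeles, Plaza and Valdovinos [3] extended this theory to several dimensions. Kawashima, Shibata and Xu [21] gave structural conditions for linear systems with Korteweg-type dispersion.

The passage to nonlinear equations has been made for particular families of models. Plaza and Valdovinos carried it out for the one-dimensional Korteweg system, first in the isothermal case [23] and then for the heat conducting model of Dunn and Serrin [8] in [24]. They point to larger systems and higher derivatives as the intended scope of their method. Their proof takes the top order energy estimate from Hattori and Li [14], and it uses a linear part that damps high frequencies as strongly as the heat equation. Giovangigli, Le Calvez and Nabet [12] treat viscous Korteweg fluids and mixtures through an augmented second order system. Recent results on Riemann solutions [13] and on large data [17] also use the specific form of the Korteweg equations. We know of no nonlinear theorem for a general class of systems of arbitrary order.

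Our main result, Theorem 5.2, provides one. Under structural hypotheses of thermodynamic nature, small data in $H^s\cap L^1$ produce global solutions of (1.1) with

$$
\|\nabla^jU(t)\|_{L^2}\le C(1+t)^{-d/4-j/2},
$$

up to any prescribed order $j$, *if and only if* the linearization is genuinely coupled and diffusive at low frequencies. The rates are attained when the conserved quantities have nonzero total mass. The theorem includes the critical dimension $d=1$ and every amount of regularity loss in the sense of [29].

There are two obstacles. The first is that spatial differentiation of (1.1) produces commutators that lose derivatives. For the Euler–Korteweg system they are removed by gauges adapted to that model [4]. We instead estimate all space-time derivatives together, giving $\partial_t$ the same weight as $\partial_j$ whatever the order of the system, and we test against derivatives of $W$. The operator $\mathcal J$ then disappears from the estimate. Time derivatives are used in a similar way for singular limits of hyperbolic systems [7, 25].

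The second obstacle is that the linear semigroup may lose many derivatives. As in the treatment of particular regularity-loss models in [16, 19], we let a high order energy grow while low order norms decay. However, the growth rate of our energy of order $2K$ involves $K$ time derivatives, and converting these into space derivatives would cost far more than $2K$. We therefore prove decay for the vector of all space-time derivatives up to order $K$. It solves a system whose order and regularity loss do not depend on $K$. Following [20, 24], Duhamel's formula is applied to the conserved quantities, which may contain gradients.

This generality has a cost in smoothness. The index $s$ is large and we do not optimize it, so the low regularity statements of the works above are not recovered.

### Plan of the paper

Section 2 states the hypotheses. Section 3 contains the energy estimate and local well-posedness. Section 4 treats the linearized system, and Section 5 proves the main theorem. Section 6 applies it to Korteweg fluids, which in the inviscid case exhibit arbitrarily large regularity loss.

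### On notation

We write $\|\cdot\|_s$ for the norm of $H^s(\mathbb R^d)$, $(\cdot,\cdot)$ for the $L^2$ product, $\langle\cdot,\cdot\rangle$ for the Hermitian product of vectors, and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The symbols of $\mathcal P,\mathcal J,\mathcal D,\mathcal L$, obtained from $\partial_j\mapsto i\xi_j$, are $P,J,D,L$. We put $Z=(\partial_t,\partial_1,\dots,\partial_d)$ and $\gamma_j=d/4+j/2$.

A *local function of order $m$* is an expression $f[U]=f((\partial_x^\beta U)_{|\beta|\le m})$, with $f$ smooth near $0$ and $f(0)=0$. It is *superlinear* if also $f'(0)=0$. We use the Gagliardo–Nirenberg and Moser inequalities [28, Ch. 13] in the forms

$$
\|\nabla^iv\|_\infty\le C\|v\|_0^{1-\vartheta}\|\nabla^lv\|_0^{\vartheta},\qquad \vartheta=\frac{i+d/2}{l}<1,
\tag{1.2}
$$

$$
\|\nabla^jf(v)\|_0\le C\|v\|_\infty\|\nabla^jv\|_0\quad\text{if } f(0)=0,\ f'(0)=0\text{ and }\|v\|_\infty\text{ is small}.
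\tag{1.3}
$$

## 2. Preliminaries

### 2.1. Entropy dissipative systems of arbitrary order

Assign to each component $U_i$ an integer *grade* $r_i\ge0$, and set

$$
\mathcal PU=(\partial_x^\beta U_i)_{1\le i\le n,\ |\beta|\le r_i},\qquad r=\max_i r_i.
$$

Let $\mathcal J$ and $\mathcal D$ be matrix differential operators with real constant coefficients. Let $h,G,g$ be smooth near the origin, and let the $F_j$ be local functions. Denote the linearization of (1.1) at $0$ by $U_t=\mathcal LU$. Our hypotheses are the following.

**(H₁) Coercive entropy.** We have $h(0)=0$, $h'(0)=0$ and, for some $c>0$,
$$
S(\xi):=P(\xi)^*h''(0)P(\xi)\ge cP(\xi)^*P(\xi),\qquad\xi\in\mathbb R^d.
$$

**(H₂) Reversible part.** We have $\mathcal J^*=-\mathcal J$, and $\mathcal PF_j[U]=\phi_j(p)$ for smooth functions $\phi_j$. The fluxes conserve entropy: $\sum_j(W,\partial_jF_j[U])=0$ for all $U\in C_c^\infty$ with $\|p\|_\infty$ small.

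**(H₃) Irreversible part.** We have $G(p,y)=By+O(|p|^2+|y|^2)$, where
$$
D(\xi)^*(B+B^\top)D(\xi)\ge cD(\xi)^*D(\xi),\qquad\xi\in\mathbb R^d.
$$
Moreover, $g(p,y)=O(|y|^2+|y||p|+|p|^3)$, and $g_i=0$ whenever $r_i>0$.

**(H₄) Balance laws.** There are $\mathbb R^n$-valued local functions $Q,\Phi_j,R$, with $Q[U]-U$ superlinear, such that
$$
\partial_tQ[U]+\sum_j\partial_j\Phi_j[U]=L(0)R[U]
$$
becomes an identity when $U_t$ is taken from (1.1). The matrix $L(0)$ has no nonzero purely imaginary eigenvalue.

For conservation laws, $L(0)=0$. A nonzero $L(0)$ represents relaxation.

Write $L=A-D^*BDS$, so that $A(\xi)$ is the symbol of the linearized reversible part. The quadratic terms of the identity in (H₂), together with $\mathcal J^*=-\mathcal J$, show that $SA$ is skew-Hermitian. Hence

$$
-C|DSz|^2\le\operatorname{Re}\langle SLz,z\rangle\le-c|DSz|^2,\qquad z\in\mathbb C^n,\ \xi\in\mathbb R^d.
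\tag{2.1}
$$

**Remark 2.1.** If $g=0$ and $J(0)=0$, then (H₄) holds with $Q=U$. Indeed, $L(0)=-D(0)^*BD(0)S(0)$ then has the same range as $D(0)^*$, and (2.1) excludes nonzero imaginary eigenvalues.

If all grades vanish, (H₁) and (H₂) say that $h$ is a convex entropy in the sense of [10]. Taking $\mathcal J=0$ and letting $\mathcal DW$ be the gradient of some components of $W$ gives the hyperbolic-parabolic systems with block viscosity. Taking $\mathcal D$ of order zero gives relaxation systems. With $d=1$ and $\mathcal J$ a symmetric matrix times $\partial_x$, one obtains dissipative versions of the Hamiltonian systems of [5], with energies of any order.

**Remark 2.2.** No condition on the linearizations at constant states can replace a structural hypothesis. The conservation laws
$$
v_t=v_{xx},\qquad w_t=w_{xx}+(v_xw_{xxx})_x
$$
linearize to two heat equations at every constant state. Take for $v$ a small Gaussian solution. Where $v_x>0$, the second equation is backward parabolic with analytic coefficients. Solutions of such parabolic equations are analytic in $x$ [9], so no smooth solution exists unless $w(\cdot,0)$ is analytic there.

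### 2.2. Conserved perturbation variables

Denote superlinear parts by a tilde, so that $Q=U+\widetilde Q$. The linear part of the identity in (H₄) gives
$$
Q_t=\mathcal LQ-\mathcal L\widetilde Q-\sum_j\partial_j\widetilde\Phi_j+L(0)\widetilde R.
$$
Every term of $\mathcal L-L(0)$ contains a derivative. Thus there are superlinear local functions $N_0,\dots,N_d,N_*$ such that

$$
Q_t=\mathcal LQ+L(0)N_0[U]+\sum_{j=1}^d\partial_jN_j[U],\qquad U_t=\mathcal LU+N_*[U].
\tag{2.2}
$$

Fix an integer $m\ge2$ that bounds the orders of all local functions appearing in (1.1) and (2.2), and let $s_0=m+d+1$. A *solution* on $[0,T]$ is a function $U\in C^1([0,T];H^{s_0})$ that satisfies (1.1).

## 3. Energy estimates and local well-posedness

This section uses only (H₁)–(H₃). We begin with the substitute for the symmetry of the flux Jacobians.

**Lemma 3.1.** Let $U,V\in H^{s_0}$, $p=\mathcal PU$ and $v=\mathcal PV$, with $\|p\|_\infty$ small. Then
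$$
\Big|\sum_j\big(h''(p)v,\partial_j(\phi_j'(p)v)\big)\Big|\le C\|\nabla p\|_\infty\|v\|_0^2.
$$

*Proof.* By (H₂) and density, $\sum_j(h'(p+\tau v),\partial_j\phi_j(p+\tau v))=0$ for small $\tau$. Differentiate twice at $\tau=0$ and integrate one term by parts:
$$
2\sum_j\big(h''v,\partial_j(\phi_j'v)\big)=\sum_j\big(\partial_jh'(p),\phi_j''(p)(v,v)\big)-\sum_j\big(h'''(p)(v,v),\partial_j\phi_j(p)\big).
$$
The right side has the required bound. ∎

### 3.1. The space-time energy

For $0<\nu\le1$, let $T_\nu$ be the Fourier projection onto $\{|\xi|\le1/\nu\}$, and let $T_0=I$. Consider

$$
\begin{gathered}
U_t=T_\nu\Big(-\sum_j\partial_jF_j[U]+\mathcal JW-\mathcal D^*G(p,Y)+g(p,Y)\Big)+\nu\Delta U,\\
U=T_\nu U,\qquad p=\mathcal PU,\qquad W=T_\nu\mathcal P^*h'(p),\qquad Y=\mathcal DW.
\end{gathered}
\tag{3.1}
$$

For $\nu=0$ this is (1.1). Put $w=(p,Y)$ and define

$$
e_k^2=\sum_{|\alpha|\le k}\|Z^\alpha p\|_0^2,\qquad y_k^2=\sum_{|\alpha|\le k}\|Z^\alpha Y\|_0^2,
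$$
$$
b_k=\|w\|_\infty^2+\|Y\|_\infty+\max_{1\le|\alpha|\le(k+1)/2}\|Z^\alpha w\|_\infty,\qquad \omega_k=b_k(1+b_k)^{2k+1}.
$$

The undifferentiated $p$ enters $b_k$ only through its square. This will be essential when $d=1$.

**Proposition 3.2.** There are $\delta_0\in(0,1)$ and $c>0$ with the following property. Let $U\in C^\infty([0,T];H^\infty)$ solve (3.1) with $0\le\nu\le1$ and $\|w\|_\infty\le\delta_0$. For each $k\ge1$ there is a function $\mathcal E_k(t)$ such that

$$
ce_k^2-C_k\omega_ke_{k-1}^2\le\mathcal E_k\le C_ke_k^2+C_k\omega_ke_{k-1}^2,
\tag{3.2}
$$
$$
\mathcal E_k'+cy_k^2\le C_k\omega_k(e_k^2+y_{k-1}^2).
\tag{3.3}
$$

The constants do not depend on $\nu$, $T$ or $U$.

*Proof.* For a smooth $f$ and $1\le|\alpha|\le k$, let $[f]_\alpha=Z^\alpha(f(w))-f'(w)Z^\alpha w$. This is a sum of terms
$$
f^{(l)}(w)(Z^{\alpha_1}w,\dots,Z^{\alpha_l}w),\qquad l\ge2,\quad|\alpha_i|\ge1,\quad\textstyle\sum\alpha_i=\alpha.
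$$
The expression $Z[f]_\alpha$ has the same form, with total order at most $k+1$. In both cases at most one factor has order greater than $(k+1)/2$. Estimate a factor of highest order in $L^2$ and the others in $L^\infty$. With $\bar b=b_k(1+b_k)^k$, this gives

$$
\begin{gathered}
\|[f]_\alpha\|_0\le C_k\bar b\,(e_{k-1}+y_{k-1}),\\
\|[f]_\alpha\|_0\le C_k\bar b\,e_{k-1},\qquad\|Z[f]_\alpha\|_0\le C_k\bar b\,e_k\qquad\text{if }f=f(p).
\end{gathered}
\tag{3.4}
$$

Note that $\bar b+\bar b^2\le2\omega_k$.

Set $v=Z^\alpha p=\mathcal PZ^\alpha U$ and $\psi=Z^\alpha(h'(p))=h''(p)v+[h']_\alpha$. Apply $Z^\alpha$ to (3.1) and take the product with $\mathcal P^*\psi$. Since $T_\nu\mathcal P^*\psi=Z^\alpha W$ and $(Z^\alpha W,\mathcal JZ^\alpha W)=0$, we obtain

$$
(\psi,v_t)+\nu(\nabla\psi,\nabla v)+\sum_j(T_\nu\psi,\partial_jZ^\alpha\phi_j)+(Z^\alpha Y,Z^\alpha G)=(T_\nu\psi,\mathcal PZ^\alpha g).
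\tag{3.5}
$$

We estimate the five terms in turn. Constants without a subscript do not depend on $k$, so neither does the choice of $\delta_0$.

*Time derivative.* Put $E_\alpha=\frac12(h''(p)v,v)+([h']_\alpha,v)$. Then
$$
(\psi,v_t)=E_\alpha'-\tfrac12\big(\partial_t(h''(p))v,v\big)-(\partial_t[h']_\alpha,v)\ge E_\alpha'-C_k\bar b\,e_k^2.
$$
Since $v$ is in the range of $\mathcal P$, (H₁) and Plancherel's theorem give $(h''(p)v,v)\ge c\|v\|_0^2$ for small $\delta_0$.

*Artificial viscosity.* By (3.4),
$$
\|\nabla(\psi-h''(0)v)\|_0\le C\delta_0\|\nabla v\|_0+C_k\bar b\,e_k.
\tag{3.6}
$$
Hence the second term of (3.5) is at least $c\nu\|\nabla v\|_0^2-C_k\bar b^2e_k^2$.

*Transport.* Since $T_\nu v=v$, we have $\|(I-T_\nu)\psi\|_0\le\nu\|\nabla(\psi-h''(0)v)\|_0$. Also, $\|\nabla Z^\alpha\phi_j\|_0\le C\|\nabla v\|_0+C_k\bar b\,e_k$. By (3.6), removing $T_\nu$ from the third term costs at most $C\delta_0\nu\|\nabla v\|_0^2+C_k\bar b^2e_k^2$. The artificial viscosity absorbs the first part. What remains is
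$$
\sum_j\Big\{\big(h''v,\partial_j(\phi_j'v)\big)+\big(h''v,\partial_j[\phi_j]_\alpha\big)-\big(\partial_j[h']_\alpha,\phi_j'v+[\phi_j]_\alpha\big)\Big\}.
$$
By Lemma 3.1 and (3.4), its absolute value is at most $C_k\omega_ke_k^2$.

*Dissipation.* We have $Z^\alpha G=BZ^\alpha Y+(G'(w)-G'(0))Z^\alpha w+[G]_\alpha$. By (H₃), the fourth term is at least
$$
(c-C\delta_0)\|Z^\alpha Y\|_0^2-\|Z^\alpha Y\|_0\big(C\|w\|_\infty e_k+C_k\bar b(e_{k-1}+y_{k-1})\big).
$$
After decreasing $c$, this is at least $c\|Z^\alpha Y\|_0^2-C_k\omega_k(e_k^2+y_{k-1}^2)$.

*Source.* Only the components of $g$ of grade zero are nonzero, so $|\mathcal PZ^\alpha g|=|Z^\alpha g|$. By (H₃), $|g_p|\le C(|Y|+|p|^2)$ and $|g_y|\le C|w|$. Therefore
$$
\|Z^\alpha g\|_0\le Cb_ke_k+C\|w\|_\infty\|Z^\alpha Y\|_0+C_k\bar b(e_{k-1}+y_{k-1}).
$$
Since $\|\psi\|_0\le C_k(1+\bar b)e_k$, the right side of (3.5) is at most $\frac c2\|Z^\alpha Y\|_0^2+C_k\omega_k(e_k^2+y_{k-1}^2)$.

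For $\alpha=0$, identity (3.5) holds with $v=p$ and $\psi=h'(p)$. Its first term is the derivative of $E_0=\int h(p)\,dx$, which is comparable to $\|p\|_0^2$. The transport term without $T_\nu$ vanishes by (H₂). The other terms are estimated as above, using $|G-BY|\le C|w|^2$ and $|g|\le C(|w||Y|+|p|^3)$.

Now set $\mathcal E_k=\sum_{|\alpha|\le k}E_\alpha$. Summation gives (3.3), and (3.2) follows from coercivity and (3.4). ∎

### 3.2. Local existence and uniqueness

**Proposition 3.3.** After decreasing $\delta_0$ if necessary, there are an integer $s_1\ge s_0$ and a number $\delta_1>0$ such that the following hold.

(i) If $U_0\in H^\infty$ and $\|U_0\|_{s_1}\le\delta_1$, then (1.1) has a solution in $C^\infty([0,1];H^\infty)$ with initial value $U_0$.

(ii) A solution with $\|w\|_\infty<\delta_0$ on $[0,T]$ is the only solution on that interval with its initial value.

*Proof.* (i) For $\nu>0$, system (3.1) is a smooth ordinary differential equation on the open subset $\{\|w\|_\infty<\delta_0\}$ of $T_\nu L^2$. Solve it with initial value $T_\nu U_0$. The equation expresses the initial time derivatives in terms of $U_0$, and $T_\nu$ has norm at most one on each $H^s$. Thus each $e_k(0)$ is bounded uniformly in $\nu$, and it is small if a sufficiently high Sobolev norm of $U_0$ is small.

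By Sobolev's embedding, there is an integer $m_0$ such that
$$
\|Z^\alpha p\|_\infty\le C\|Z^\alpha p\|_{m_0},\qquad\|Z^\alpha Y\|_\infty\le C\|Z^\alpha(h'(p))\|_{m_0}.
$$
Let $k\ge k_0:=2m_0+3$, so that $(k+1)/2+m_0\le k-1$. The first inequality gives $\|Z^\alpha p\|_\infty\le Ce_{k-1}$ for $|\alpha|\le(k+1)/2$. The second inequality and the chain rule then yield
$$
\|w\|_\infty+b_k\le C_ke_{k-1}(1+e_{k-1})^k.
\tag{3.7}
$$

Take first $k=k_0$. While $e_{k_0}$ is small, (3.2), (3.3) and (3.7) show that $\mathcal E_{k_0}$ is comparable to $e_{k_0}^2$ and that $\mathcal E_{k_0}'+\frac c2y_{k_0}^2\le\mathcal E_{k_0}$. Choose $s_1$ and $\delta_1$ so that $e_{k_0}(0)$ is small enough. By continuity, the solution exists on $[0,1]$ with $\|w\|_\infty\le\delta_0/2$, and $\sup e_{k_0}^2+\int_0^1y_{k_0}^2\,dt$ is bounded uniformly in $\nu$.

Suppose this bound holds at order $k-1\ge k_0$. Then $\omega_k$ is bounded by (3.7), and $e_k^2\le C\mathcal E_k+C$ by (3.2). Gronwall's inequality applied to (3.3) gives the bound at order $k$.

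All space-time derivatives are therefore bounded in $L^\infty(0,1;L^2)$, uniformly in $\nu$. A subsequence converges locally with all derivatives as $\nu\to0$, and the limit has the same bounds. Since $\|(I-T_\nu)f\|_s\le\nu\|f\|_{s+1}$, the limit solves (1.1).

(ii) We use a relative energy argument, as in [11]. Let $U^1,U^2$ be two solutions, both with $\|w\|_\infty\le\delta_0$, and let a dot denote the difference of corresponding quantities. Put
$$
v=p^1-p^2,\qquad\psi=h'(p^1)-h'(p^2)=Hv,\qquad H=\int_0^1h''(p^2+\tau v)\,d\tau.
$$
As in (3.5),
$$
(\psi,v_t)+\sum_j(\psi,\partial_j\dot\phi_j)+(\dot Y,\dot G)=(\psi,\mathcal P\dot g).
$$
The first term is $\frac12\frac d{dt}(Hv,v)+O(\|v\|_0^2)$. For $f=h'$ or $f=\phi_j$, the remainder $f(p^1)-f(p^2)-f'(p^1)v$ is quadratic in $v$. Its $H^1$ norm is $O(\|v\|_0)$ because $p^1,p^2\in W^{1,\infty}$. By Lemma 3.1, the second term is therefore $O(\|v\|_0^2)$. The third is at least $c\|\dot Y\|_0^2-C\|v\|_0^2$, and the right side is at most $C\|v\|_0(\|v\|_0+\|\dot Y\|_0)$.

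Gronwall's inequality gives $v=0$ if $v(0)=0$. A continuity argument removes the smallness assumption on the second solution. ∎

## 4. Linear decay

### 4.1. Genuine coupling and strict dissipativity

Define the damping rate
$$
a(\xi)=\min\{-\operatorname{Re}\lambda:\lambda\text{ is an eigenvalue of }L(\xi)\}.
$$
It is continuous, and it is nonnegative by (2.1).

**Definition 4.1.** System (1.1) is *genuinely coupled* if, for every $\xi\ne0$, no eigenvector of $A(\xi)$ lies in $\ker D(\xi)S(\xi)$. It is *diffusive* if $a(\xi)\ge c|\xi|^2$ near $\xi=0$ for some $c>0$.

The first notion is Humpherys' condition for the system symmetrized by $S(\xi)$. The second follows from the classical Shizuta–Kawashima condition on the lowest order terms, as the next lemma shows.

**Lemma 4.2.** Suppose $J(0)=0$, and write $A(\xi)=|\xi|A_1(\xi/|\xi|)+O(|\xi|^2)$. Let $D_\flat$ consist of those rows of $D$ that are homogeneous of degree $0$ or $1$. Assume that, for every unit vector $\zeta$, no eigenvector of $A_1(\zeta)$ lies in $\ker D_\flat(\zeta)S(0)$. Then the system is diffusive.

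*Proof.* Otherwise there are nonzero $\xi_k\to0$ and unit vectors $z_k$ with $L(\xi_k)z_k=\lambda_kz_k$ and $\operatorname{Re}\lambda_k=o(|\xi_k|^2)$. By (2.1), $D(\xi_k)S(\xi_k)z_k=o(|\xi_k|)$. Hence $A(\xi_k)z_k=\lambda_kz_k+o(|\xi_k|)$. Along a subsequence, $z_k\to z$, $\xi_k/|\xi_k|\to\zeta$ and $\lambda_k/|\xi_k|\to\lambda$. Then $A_1(\zeta)z=\lambda z$ and $D_\flat(\zeta)S(0)z=0$, a contradiction. ∎

The function $a_*(\varrho)=\min_{|\xi|=\varrho}a(\xi)$ is semialgebraic by the Tarski–Seidenberg theorem. We use the following fact [15, Appendix A.2]: a positive semialgebraic function on $(0,\infty)$ is asymptotic to a positive multiple of a power of $\varrho$ as $\varrho\to\infty$, and likewise as $\varrho\to0$.

**Lemma 4.3.** The system is genuinely coupled if and only if $a(\xi)>0$ for all $\xi\ne0$. It is genuinely coupled and diffusive if and only if, for some $c>0$ and $q\ge0$,
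$$
a(\xi)\ge\frac{c|\xi|^2}{(1+|\xi|^2)^q},\qquad\xi\in\mathbb R^d.
\tag{4.1}
$$

*Proof.* If $Lz=\lambda z$ with $z\ne0$, then (2.1) shows that $\operatorname{Re}\lambda=0$ exactly when $DSz=0$. On $\ker DS$ the matrices $L$ and $A$ agree. This proves the first assertion. If $a_*>0$, the quoted fact bounds it below by a power of $\varrho$ at infinity. Together with continuity, this proves the second assertion. ∎

### 4.2. Decay of the semigroup

The next estimate replaces the construction of a compensating symbol. It rescales a Schur form, as in the proof of the Kreiss matrix theorem [22].

**Lemma 4.4.** For all $\xi$ and $t\ge0$, we have $|e^{tL(\xi)}|\le C\langle\xi\rangle^re^{-a(\xi)t/2}$.

*Proof.* Let $\Theta$ be an upper triangular matrix unitarily similar to $-S^{1/2}LS^{-1/2}$. Put $a_i=\operatorname{Re}\Theta_{ii}\ge a(\xi)$. By (2.1), $\Theta+\Theta^*\ge0$, so $|\Theta_{ij}|\le2\sqrt{a_ia_j}$ for $i<j$. With $E=\operatorname{diag}(5,5^2,\dots,5^n)$,
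$$
\operatorname{Re}\langle E\Theta E^{-1}z,z\rangle\ge\sum_ia_i|z_i|^2-\sum_{i<j}5^{i-j}\big(a_i|z_i|^2+a_j|z_j|^2\big)\ge\tfrac12a(\xi)|z|^2.
$$
Thus $|e^{-t\Theta}|\le5^{n-1}e^{-a(\xi)t/2}$. Finally, $cI\le S(\xi)\le C\langle\xi\rangle^{2r}I$. ∎

In particular $e^{tL(0)}$ is bounded, so the eigenvalue $0$ of $L(0)$, if present, is semisimple. By (H₄), the other eigenvalues have negative real part. For small $\xi$, let $\Pi(\xi)$ be the spectral projection of $L(\xi)$ for the eigenvalues near $0$. It is smooth in $\xi$, and $\ker\Pi(0)=\operatorname{Ran}L(0)$. Moreover,

$$
|L(0)\Pi(\xi)|+|\Pi(\xi)L(0)|\le C|\xi|,\qquad|e^{tL(\xi)}(I-\Pi(\xi))|\le Ce^{-ct}.
\tag{4.2}
$$

By (2.1), $\ker L(0)\subset\ker D(0)S(0)$. Hence

$$
|D(0)S(0)z|\le C|L(0)z|,\qquad z\in\mathbb C^n.
\tag{4.3}
$$

**Corollary 4.5.** Assume (4.1). For every $\mu>0$ and $i,j\in\{0,1\}$,
$$
|L(0)^ie^{tL(\xi)}L(0)^j|\le C\mathbf 1_{|\xi|\le1}|\xi|^{i+j}e^{-c|\xi|^2t}+C_\mu(1+t)^{-\mu}\langle\xi\rangle^{r+2q\mu}.
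$$

*Proof.* For small $\xi$, write $e^{tL}=\Pi e^{tL}\Pi+e^{tL}(I-\Pi)$ and use (4.2) and Lemma 4.4. For the remaining $\xi$ we have $a(\xi)\ge c\langle\xi\rangle^{-2q}$, and so $e^{-a(\xi)t/2}\le C_\mu(1+t)^{-\mu}\langle\xi\rangle^{2q\mu}$. ∎

## 5. Global decay of perturbations of equilibrium states

### 5.1. Nonlinear estimates

Assume (H₁)–(H₄) and (4.1). Fix an integer $\ell\ge s_1$ and put $\mu=\gamma_{\ell+1}+2$. Then choose integers, in this order, with

$$
\kappa\ge r+2q\mu+1,\qquad\Lambda=\kappa+2m,\qquad K\ge2(\ell+\Lambda)(\gamma_{\ell+1}+1).
\tag{5.1}
$$

Let $U\in C^\infty([0,T];H^\infty)$ be a solution with initial value $U_0$, and set
$$
\mathbf U=(Z^\alpha U)_{|\alpha|\le K},\qquad\mathbf Q=(Z^\alpha Q[U])_{|\alpha|\le K}.
$$
If $f[U]$ is a local function of order $m$, the chain rule shows that $(Z^\alpha f[U])_{|\alpha|\le K}$ is a local function of $\mathbf U$ *of the same order $m$*. It is superlinear if $f$ is. Differentiating (2.2) therefore gives

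$$
\mathbf Q_t=\mathcal L\mathbf Q+L(0)\mathbf N_0+\sum_{j=1}^d\partial_j\mathbf N_j,\qquad\mathbf U_t=\mathcal L\mathbf U+\mathbf N_*.
\tag{5.2}
$$

Here the linear operators act on each block separately. The terms $\mathbf N_0,\dots,\mathbf N_d$, $\mathbf N_*$ and $\mathbf Q-\mathbf U$ are superlinear local functions of $\mathbf U$ of order $m$.

Let $\mathbf U^{\rm hi}$ be the part of $\mathbf U$ with frequencies $|\xi|>1$, and define
$$
M(T)=\sup_{0\le t\le T}\Big\{\sum_{j=0}^\ell(1+t)^{\gamma_j}\|\nabla^j\mathbf U\|_0+(1+t)^{\gamma_{\ell+1}}\|\mathbf U^{\rm hi}\|_0+\frac{e_{2K}(t)}{1+t}\Big\}.
$$

**Proposition 5.1.** There are $s$, $\delta_2>0$ and $C_*$, independent of $T$, with the following property. Let $\epsilon=\|U_0\|_s+\|U_0\|_{L^1}\le\delta_2$. Then $M(0)\le C_*\epsilon$. If also $M(T)\le\delta_2$, then
$$
M(T)\le C_*\big(\epsilon+M(T)^2\big).
$$

*Proof.* Write $M=M(T)$.

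*Step 1: intermediate norms.* We have $\|\mathbf U\|_K\le Ce_{2K}\le CM(1+t)$. With $\vartheta=(\ell+\Lambda)/K$, interpolation and (5.1) give
$$
\|\mathbf U^{\rm hi}\|_{\ell+\Lambda}\le CM(1+t)^{-(1-\vartheta)\gamma_{\ell+1}+\vartheta}\le CM(1+t)^{-\gamma_\ell}.
$$
Additional derivatives cost nothing at frequencies $|\xi|\le1$. Therefore
$$
\|\nabla^j\mathbf U\|_\Lambda\le CM(1+t)^{-\gamma_j},\qquad0\le j\le\ell.
$$
By (1.2), and since $d\ge1$,

$$
\|\mathbf U\|_{W^{\Lambda,\infty}}\le CM(1+t)^{-1/2},\qquad\|\nabla\mathbf U\|_{W^{\Lambda,\infty}}\le CM(1+t)^{-1}.
\tag{5.3}
$$

By (1.3), every superlinear local function $\mathbf N$ of $\mathbf U$ of order $m$ then satisfies

$$
\|\mathbf N\|_{L^1}\le CM^2(1+t)^{-1/2},\qquad\|\nabla^j\mathbf N\|_\kappa\le CM^2(1+t)^{-\gamma_{j+1}}\quad(0\le j\le\ell).
\tag{5.4}
$$

*Step 2: decay.* By the equation, each $Z^\alpha U(0)$ and $Z^\alpha Q(0)$ is a local function of $U_0$. Its linear part is a constant coefficient operator applied to $U_0$, and its superlinear part is integrable. Thus, for $s$ large and $\epsilon$ small,
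$$
e_{2K}(0)+\|\mathbf Q(0)\|_{\ell+\kappa}+\sup_{|\xi|\le1}|\widehat{\mathbf Q}(\xi,0)|\le C\epsilon.
$$
In particular $M(0)\le C\epsilon$.

Let $\mathbf N=(\mathbf N_0,\dots,\mathbf N_d)$. Duhamel's formula for (5.2) and Corollary 4.5 give, for $i=0,1$,
$$
|L(0)^i\widehat{\mathbf Q}(\xi,t)|\le C|\xi|^iX_1+CX_2,
\tag{5.5}
$$
where
$$
X_1=\mathbf 1_{|\xi|\le1}\Big(\epsilon e^{-c|\xi|^2t}+\int_0^t|\xi|e^{-c|\xi|^2(t-\tau)}|\widehat{\mathbf N}(\xi,\tau)|\,d\tau\Big),
$$
$$
X_2=\langle\xi\rangle^\kappa\Big((1+t)^{-\mu}|\widehat{\mathbf Q}(\xi,0)|+\int_0^t(1+t-\tau)^{-\mu}|\widehat{\mathbf N}(\xi,\tau)|\,d\tau\Big).
$$
For $j\le\ell$, split the integral in $X_1$ at $t/2$ and use (5.4):
$$
\begin{aligned}
\||\xi|^jX_1\|_{L^2}&\le C\epsilon(1+t)^{-\gamma_j}+C\int_0^{t/2}(1+t-\tau)^{-\gamma_{j+1}}\|\mathbf N\|_{L^1}\,d\tau\\
&\qquad+C\int_{t/2}^t(1+t-\tau)^{-1/2}\|\nabla^j\mathbf N\|_0\,d\tau\\
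&\le C(\epsilon+M^2)(1+t)^{-\gamma_j}.
\end{aligned}
$$
Since $\mu\ge\gamma_{j+1}+2$ and $1+t\le(1+\tau)(1+t-\tau)$, (5.4) also gives
$$
\||\xi|^jX_2\|_{L^2}+\|\nabla^j(\mathbf Q-\mathbf U)\|_0\le C(\epsilon+M^2)(1+t)^{-\gamma_{j+1}}.
$$

Take $i=0$ in (5.5). The last two estimates bound the sum over $j$ in the definition of $M$ by $C(\epsilon+M^2)$. Since $X_1=0$ for $|\xi|>1$, the case $j=\ell$ gives the same bound for the term containing $\mathbf U^{\rm hi}$.

Taking $i=1$ gives $\|\nabla^jL(0)\mathbf U\|_0\le C(\epsilon+M^2)(1+t)^{-\gamma_{j+1}}$ for $j\le\ell-1$. By (1.2),
$$
\|L(0)\mathbf U\|_\infty\le C(\epsilon+M^2)(1+t)^{-1}.
\tag{5.6}
$$

*Step 3: growth of the top order energy.* The second equation in (5.2), together with (5.3) and (5.6), yields
$$
\|\mathbf U_t\|_{W^{m,\infty}}\le C\big(\|L(0)\mathbf U\|_\infty+\|\nabla\mathbf U\|_{W^{2m,\infty}}+\|\mathbf U\|_{W^{2m,\infty}}^2\big)\le\frac{C(\epsilon+M)}{1+t}.
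$$
For $1\le|\alpha|\le K$, the function $Z^\alpha w$ is a first derivative of a local function of $\mathbf U$ of order $m$. It therefore obeys the same bound in $L^\infty$. So does $\|w\|_\infty^2$, by (5.3). Finally, $Y$ is the sum of $D(0)S(0)U$, terms linear in derivatives of $U$, and a superlinear term. By (4.3), (5.3) and (5.6), it obeys this bound too. Consequently
$$
\|w\|_\infty\le CM\le\delta_0,\qquad\omega_{2K}\le\frac{C(\epsilon+M)}{1+t}.
$$

Apply Proposition 3.2 with $\nu=0$ and $k=2K$. For small $\delta_2$, the energy $\mathcal E_{2K}$ is comparable to $e_{2K}^2$, the term $y_{2K-1}^2$ is absorbed, and $\mathcal E_{2K}'\le2(1+t)^{-1}\mathcal E_{2K}$. Hence $e_{2K}(t)\le C\epsilon(1+t)$, which bounds the last term in $M$. ∎

### 5.2. Global existence and decay

**Theorem 5.2 (nonlinear equivalence theorem).** Let $d\ge1$ and assume (H₁)–(H₄). The following statements are equivalent.

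(a) System (1.1) is genuinely coupled and diffusive.

(b) There are $c>0$ and $q\ge0$ such that all eigenvalues of $L(\xi)$ satisfy $\operatorname{Re}\lambda\le-c|\xi|^2(1+|\xi|^2)^{-q}$ for all $\xi$.

(c) For every integer $\ell\ge0$ there are $s$, $\epsilon_0>0$ and $C$ with the following property. If $\epsilon=\|U_0\|_s+\|U_0\|_{L^1}\le\epsilon_0$, then (1.1) has a unique global solution with initial value $U_0$, and
$$
\|\nabla^jU(t)\|_0\le C\epsilon(1+t)^{-d/4-j/2},\qquad0\le j\le\ell,\quad t\ge0.
\tag{5.7}
$$

When these statements hold, $s$ and $\epsilon_0$ can be chosen so that, in addition:

(i) if $U_0\in H^\infty$, then $U\in C^\infty([0,\infty);H^\infty)$;

(ii) if $\int Q[U_0]\,dx\notin\operatorname{Ran}L(0)$, then $\liminf_{t\to\infty}t^{d/4+j/2}\|\nabla^jU(t)\|_0>0$ for $0\le j\le\ell$.

*Proof.* Lemma 4.3 shows that (a) and (b) are equivalent.

*(b) implies (c) and (i).* We may assume $\ell\ge s_1$. First let $U_0\in H^\infty$. Proposition 3.3 gives a smooth solution on $[0,1]$. On any interval of smooth existence, $M(T)$ is continuous. For small $\epsilon_0$, Proposition 5.1 and a continuity argument give $M(T)\le2C_*\epsilon$. In particular $\|U(T)\|_{s_1}\le\delta_1$, so Proposition 3.3 extends the solution by one unit of time. The extension is smooth across $T$, since the equation determines all time derivatives. The solution is therefore global and satisfies (5.7).

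For general $U_0\in H^s\cap L^1$, mollify the data, which does not increase $\epsilon$. The resulting solutions satisfy (5.7) and $e_{2K}\le C\epsilon(1+t)$ uniformly. Since $2K\ge s_0+2$, a subsequence converges in $C^{m+1}_{\rm loc}$ to a solution in $C^1([0,\infty);H^{s_0})$ with the same bounds. Uniqueness follows from Proposition 3.3(ii).

*Proof of (ii).* By (5.7), the $L^1$ norms of $N_0,\dots,N_d$ and $Q-U$ are $O((1+t)^{-1/2})$. By (2.2) and (4.2), for small $\xi$ and $t\ge1$,
$$
\Pi(\xi)\widehat U(\xi,t)=e^{tL(\xi)}\Pi(\xi)\widehat Q(\xi,0)+O\big(|\xi|t^{1/2}+t^{-1/2}\big).
$$
On the invariant space $\operatorname{Ran}\Pi(\xi)$, (4.2) and (4.3) give $|DSz|\le C|\xi||z|$. The left inequality in (2.1) then implies $|e^{tL}z|\ge ce^{-C|\xi|^2t}|z|$ on that space. By assumption, $\Pi(\xi)\widehat Q(\xi,0)$ has a nonzero limit as $\xi\to0$. Hence, for some small $\delta>0$ and all large $t$, the function $|\widehat U(\xi,t)|$ is bounded below by a positive constant on $\{|\xi|\le\delta t^{-1/2}\}$. Plancherel's theorem gives (ii).

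*(c) implies (a).* Fix $\ell\ge s_0$ and $\varrho_0\ge2$. Let $f$ be a Gaussian times a coordinate vector, and let $U^\tau$ be the solution with initial value $\tau f$, for small $\tau>0$. By (5.7), $\|N_*[U^\tau]\|_0\le C\tau^2$. By Lemma 4.4, $e^{tL(\xi)}$ is uniformly bounded for $|\xi|\le\varrho_0$ and $t\ge0$. Duhamel's formula shows that, for each $t$,
$$
\tau^{-1}\widehat{U^\tau}(t)\to e^{tL}\widehat f\quad\text{in }L^2(|\xi|\le\varrho_0)\quad\text{as }\tau\to0.
$$
Pass to the limit in (5.7) and sum over the coordinate vectors. This gives
$$
\int_{|\xi|\le\varrho_0}|\xi|^{2\ell}|e^{tL(\xi)}|^2\,d\xi\le Ct^{-\ell},\qquad t\ge1.
\tag{5.8}
$$
On the same ball, Duhamel's formula also gives $|e^{tL(\xi)}-e^{tL(\xi')}|\le Ct|\xi-\xi'|$.

Let $0<|\xi_0|\le\varrho_0-1$, and suppose that $t\ge1$ and $ta(\xi_0)\le1$. Then $|e^{tL(\xi_0)}|\ge e^{-1}$, so $|e^{tL(\xi)}|\ge1/4$ on a ball of radius $c/t$ about $\xi_0$. On at least half of that ball, $|\xi|\ge|\xi_0|$. Thus (5.8) implies $t^{\ell-d}\le C|\xi_0|^{-2\ell}$. It follows that
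$$
a(\xi_0)\ge\min\big\{1,\ c_{\ell,\varrho_0}|\xi_0|^{2\ell/(\ell-d)}\big\}.
$$
Since $\varrho_0$ is arbitrary, $a>0$ away from the origin, and the system is genuinely coupled. The semialgebraic function $a_*$ is then asymptotic to $c\varrho^\gamma$ as $\varrho\to0$, for some $c>0$ and some $\gamma$. The last inequality gives $\gamma\le2\ell/(\ell-d)$ for every large $\ell$. Hence $\gamma\le2$, and the system is diffusive. ∎

## 6. Heat conducting Korteweg fluids of arbitrary grade

Let $\rho$, $u$ and $\sigma$ be the density, the velocity and the entropy per unit volume of a fluid. Let its internal energy per unit volume be a smooth function $\mathsf e(\rho,\nabla\rho,\dots,\nabla^r\rho,\sigma)$, with $r\ge1$. The temperature and the chemical potential are
$$
\theta=\mathsf e_\sigma,\qquad\chi=\sum_{|\beta|\le r}(-\partial_x)^\beta\mathsf e_{\partial^\beta\rho}.
$$
The equations of motion are

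$$
\begin{aligned}
\rho_t+\operatorname{div}(\rho u)&=0,\\
\rho(u_t+u\cdot\nabla u)+\rho\nabla\chi+\sigma\nabla\theta&=\operatorname{div}\mathbb S,\\
\theta\big(\sigma_t+\operatorname{div}(\sigma u)\big)&=\operatorname{div}(\alpha\nabla\theta)+\mathbb S:\nabla u.
\end{aligned}
\tag{6.1}
$$

Here $(\nabla u)_{ij}=\partial_ju_i$ and $\mathbb S=\mu_1(\nabla u+\nabla u^\top)+\mu_2(\operatorname{div}u)I$. The coefficients $\mu_1,\mu_2,\alpha$ are smooth functions of $(\rho,\theta)$.

For $r=1$ this is the Dunn–Serrin system. Indeed, with the free energy $f(\rho,\nabla\rho,\theta)=\mathsf e-\theta\sigma$,
$$
-\rho\nabla\chi-\sigma\nabla\theta=\operatorname{div}\big((f-\rho\chi)I-\nabla\rho\otimes f_{\nabla\rho}\big),
$$
and the last equation of (6.1) is equivalent to the energy balance with interstitial work flux $-\rho(\operatorname{div}u)f_{\nabla\rho}$.

By Galilean invariance, it suffices to consider an equilibrium $(\bar\rho,0,\bar\sigma)$ with $\bar\rho,\bar\theta>0$. Bars denote equilibrium values. We assume
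$$
\mathsf e=\mathsf e_0(\rho,\sigma)+O\big(|\nabla\rho|^2+\dots+|\nabla^r\rho|^2\big).
$$
The second variation of $\int(\mathsf e-\mathsf e_0)\,dx$ at the equilibrium is then a Fourier multiplier $\mathsf k(\xi)$ acting on the density. We require

$$
\mathsf e_0''(\bar\rho,\bar\sigma)>0,\qquad\mathsf k(\xi)\ge c|\xi|^{2r},\qquad\bar\alpha>0.
\tag{6.2}
$$

The first condition says that the specific heat and the isothermal compressibility are positive. Let $\pi=\rho\,\partial_\rho\mathsf e_0+\sigma\,\partial_\sigma\mathsf e_0-\mathsf e_0$ be the pressure. The derivative $\bar\pi_\sigma$ is a positive multiple of the derivative of the pressure with respect to temperature at fixed density.

**Theorem 6.1.** Assume (6.2), and let $U=(\rho-\bar\rho,u,\sigma-\bar\sigma)$.

(i) If $d\ge1$, $\bar\mu_1>0$ and $2\bar\mu_1+\bar\mu_2>0$, then statement (c) of Theorem 5.2 holds for (6.1).

(ii) If $d=1$ and $\mathbb S\equiv0$, then statement (c) holds if and only if $\bar\pi_\sigma\ne0$.

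Whenever (c) holds, the rates (5.7) are attained unless the perturbation has zero total mass, momentum and energy.

*Proof.* Give $\rho$ the grade $r$, and give $u$ and $\sigma$ the grade $0$. Take
$$
h=\tfrac12\rho|u|^2+\mathsf e-\bar{\mathsf e}-\bar\chi(\rho-\bar\rho)-\bar\theta(\sigma-\bar\sigma).
$$
Then $W=(\chi-\bar\chi+\frac12|u|^2,\ \rho u,\ \theta-\bar\theta)$. The matrix $S(\xi)$ equals $\bar\rho I$ on the velocity and $\mathsf e_0''+\operatorname{diag}(\mathsf k(\xi),0)$ on $(\rho,\sigma)$. So (6.2) gives (H₁).

Let $\eta=\sigma/\rho$. In case (i), system (6.1) is exactly (1.1) with $F_j=0$ and
$$
\mathcal JW=-\big(\operatorname{div}W_2,\ \nabla W_1+\bar\eta\nabla W_3,\ \bar\eta\operatorname{div}W_2\big),\qquad\mathcal DW=(\nabla W_2,\nabla W_3),
$$
$$
G=\Big(\frac{\mathbb S}{\rho},\ \frac{\alpha\nabla\theta}{\theta}-(\eta-\bar\eta)\rho u\Big),
$$
$$
g=\Big(0,\ -(\eta-\bar\eta)\nabla\theta-(\nabla u-\nabla u^\top)u+\frac{\mathbb S\nabla\rho}{\rho^2},\ \frac{\alpha|\nabla\theta|^2}{\theta^2}+\frac{\mathbb S:\nabla u}{\theta}\Big).
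$$
The operator $\mathcal J$ is skew-adjoint, so (H₂) holds. Since $r\ge1$, the identities $\nabla\theta=\nabla W_3$ and $\nabla u=(\nabla W_2-u\otimes\nabla\rho)/\rho$ show that $G$ and $g$ are smooth functions of $(p,Y)$. They also give $\nabla\theta=O(|Y|)$ and $\nabla u=O(|Y|+|p|^2)$, so $G$ and $g$ have the orders of vanishing required in (H₃). The positivity in (H₃) follows from
$$
\langle D^*BDz,z\rangle=\bar\rho^{-2}\big(\bar\mu_1|\xi|^2|z_2|^2+(\bar\mu_1+\bar\mu_2)|\xi\cdot z_2|^2\big)+\bar\alpha\bar\theta^{-1}|\xi|^2|z_3|^2.
$$
In case (ii), all terms of $G$ and $g$ containing $\nabla u$ vanish. The same formulas apply with $\mathcal DW=\partial_xW_3$ and with the first entry of $G$ deleted.

For (H₄), we have $L(0)=0$, and we take
$$
Q=\big(\rho-\bar\rho,\ \rho u/\bar\rho,\ \sigma-\bar\sigma+h/\bar\theta\big).
$$
This is an invertible linear combination of the perturbations of mass, momentum and total energy, as in [24], and $Q-U$ is superlinear. By Leibniz' rule, for each first derivative $\partial$ in space or time, $\partial\mathsf e-\chi\,\partial\rho-\theta\,\partial\sigma$ is the spatial divergence of a local function. Taking $\partial=\partial_j$ shows that $\rho\nabla\chi+\sigma\nabla\theta$ is a divergence, which gives conservation of momentum. Taking $\partial=\partial_t$ and adding the kinetic energy balance gives conservation of energy.

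It remains to check coupling. Let $\xi\ne0$, and write $z=(z_\rho,z_u,z_\sigma)$ and $S(\xi)z=(z_\chi,\bar\rho z_u,z_\theta)$. The equation $A(\xi)z=\lambda z$ reads
$$
\lambda z_\rho=-i\bar\rho\,\xi\cdot z_u,\qquad\lambda z_u=-i\xi(z_\chi+\bar\eta z_\theta),\qquad\lambda z_\sigma=-i\bar\sigma\,\xi\cdot z_u.
$$
In case (i), $DSz=0$ means $z_u=0$ and $z_\theta=0$. Then $z_\chi=0$, so $z=0$. In case (ii), $DSz=0$ means only $z_\theta=0$. The first and third equations then give
$$
0=\lambda z_\theta=-i\xi z_u\big(\bar\rho\,\partial_\rho\partial_\sigma\mathsf e_0+\bar\sigma\,\partial_\sigma^2\mathsf e_0\big)=-i\xi\bar\pi_\sigma z_u.
$$
If $\bar\pi_\sigma\ne0$, then $z_u=0$, and again $z=0$. The same computations with $S(0)$ in place of $S(\xi)$ verify the hypothesis of Lemma 4.2. So the system is genuinely coupled and diffusive.

If $\bar\pi_\sigma=0$ in case (ii), the range of $A(\xi)$ lies in the plane $\{z_\theta=0\}=\ker DS$. That plane is then invariant and contains an eigenvector, so genuine coupling fails. All assertions now follow from Theorem 5.2. ∎

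**Remark 6.2.** The viscous case with $r=1$ is the subject of [14, 24, 12]. For the model of [24], condition (6.2) does not require the capillarity to be concave in the temperature. The hypotheses made there imply $\bar\pi_\sigma>0$, so part (ii) shows that, for sufficiently regular data, the rate $t^{-1/4}$ holds with no viscosity at all.

**Remark 6.3.** In case (ii) with $\bar\pi_\sigma\ne0$, the eigenvalues of $L(\xi)$ solve
$$
\big(\lambda^2+\xi^2(c_0+\bar\rho\,\mathsf k(\xi))\big)(\lambda+c_1\xi^2)+c_2\xi^2\lambda=0,
$$
with positive constants $c_0,c_1,c_2$. For $r\ge2$, the two oscillatory roots satisfy
$$
\operatorname{Re}\lambda\sim-\frac{c_1c_2\xi^2}{2\bar\rho\,\mathsf k(\xi)}\qquad\text{as }|\xi|\to\infty.
$$
Thus (4.1) forces $q\ge r$. These fluids are quasilinear dispersive systems whose regularity loss grows without bound with the grade, and their small perturbations still decay at the rates of the heat kernel.
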